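\documentclass[preprint, pra, amsmath]{revtex4}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\real}{\textrm{Re}\:}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\begin{document}

\title{Absence of Borromean Binding in Systems of Spin--1/2 Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider spin--1/2 fermions with any bounded pair potential of finite range. We prove that, after one fixed repulsive three--body force of finite range is added, the energy of $N$ particles is at least $N/2$ times the two--body energy for all $N$, with equality for even $N$. If pairs are unbound, a zero energy resonance being allowed, then no number of particles has a bound state of negative or zero energy, and the dilute gas keeps a fixed fraction of the Fermi energy.
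\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The subject of this paper is the operator
\begin{equation}\label{ham}
H_N = -\sum_{i=1}^N \Delta_i + \sum_{1\le i<j\le N} V(x_i-x_j)
\end{equation}
on the space $\HH_N=\bigwedge^N L^2(\mathbb{R}^3;\mathbb{C}^2)$ of $N$ fermions with spin $1/2$. The potential $V$ is even, bounded and of finite range, and it may take both signs. We write $E_2=\inf\sigma(-2\Delta+V)\le 0$ for the two--body energy. A system is called Borromean if it is bound although its pairs are not.

Without the Pauli principle Borromean binding is the rule \cite{richard}. Gridnev \cite{gridnev} proved, for attractive potentials and non--resonant pairs, that three particles at their own binding threshold have a true bound state of zero energy. Larger systems are treated in \cite{gridnev2}. If the pairs have a zero energy resonance, three particles have infinitely many bound states \cite{efimov,yafaev,sobolev}. These Efimov states extend over arbitrarily large distances, and a short--range three--body repulsion does not remove them.

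Particle statistics is left aside in \cite{gridnev}. For spin--1/2 fermions one expects that even resonant pair forces produce no binding at large distances, whatever the number of particles. This expectation underlies the theory of dilute neutron matter and of the unitary Fermi gas \cite{castin}. It needs a qualification, because every purely attractive $V$ binds a sufficiently large number of fermions into a collapsed state \cite{castin,fregoso}, and so do several nuclear forces in common use \cite{neutron}. Short--range repulsion has been suggested as the cure, see \cite{fregoso} and Sec.~2.1.5 of \cite{castin}. However, as far as we know, no local interaction of finite range with a zero energy resonance has been shown to give a non--negative Hamiltonian for all $N$.

The existing rigorous results concern zero--range and lattice models. Stability of $N+1$ and of $2+2$ fermions with zero--range forces was proved in \cite{correggi,moser,moser2}. The closest result to ours is due to Goto \cite{goto}, who treats all particle numbers. Goto proves that the zero--range Hamiltonian is non--negative when pairs are unbound, and that otherwise its energy for equal spin populations is a sum of dimer energies. The proof applies Lieb's spin--reflection positivity \cite{lieb} to the Hubbard model and uses the on--site form of the interaction. These conclusions do not carry over to (\ref{ham}), however short the range of $V$ may be, as the collapse for attractive potentials shows.

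Our main result (Theorem~\ref{th:2}) is that for every $V$ there are constants $R$ and $g$, independent of $N$, such that
\begin{equation}\label{main}
H_N\ \ge\ \frac N2 E_2-g\,\WW_R,\qquad \WW_R=\sum_{i=1}^N (n_i-1)_+ .
\end{equation}
Here $n_i$ is the number of $j\neq i$ with $|x_j-x_i|<R$. The function $\WW_R$ vanishes unless three particles are close together. Such configurations are therefore the only possible source of energy below $NE_2/2$.

It follows that a finite--range three--body repulsion, or a pair repulsion acting only in the spin triplet channel, makes the ground state energy exactly $NE_2/2$ for all even $N$ (Corollary~\ref{cor:1}). Neither force changes the singlet two--body problem. If $E_2=0$, no number of particles has a bound state of negative or zero energy, and the energy per particle at a low density $n$ is at least a constant times $n^{2/3}$. This holds also at a zero energy resonance, so we obtain local Hamiltonians for which the resonant Fermi gas is stable and not merely metastable. The same repulsion works for all potentials $\lambda V$ with $\lambda$ in a bounded interval. Negative energies then appear at the same critical coupling constant for all $N\ge2$, and the Borromean window of \cite{richard} is closed.

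In Sec.~\ref{sec:2} we treat attractive potentials and wave functions that vanish when three particles are close. We complete a square in the kinetic energy with a term that is cubic in the fermion operators. Squares of this kind are known as the $T2$ condition for reduced density matrices \cite{erdahl,zhao} and have been used for dilute gases \cite{brooks,ghns}. Here this is done separately at each time of the heat flow, which makes the main part of the exchange term positive. Reflection positivity is not used. In Sec.~\ref{sec:3} both restrictions are removed by means of the ground state representation and the IMS formula \cite{ims}.

\section{Attractive Potentials and Sparse States}\label{sec:2}

We call $\psi\in\HH_N$ \textbf{$R$--sparse} if $\WW_R\psi=0$. This means that $\psi$ vanishes whenever some particle has two others at a distance less than $R$. The characteristic function of a set $\Omega$ is $\chi_\Omega$, and $B(x,r)$ is the open ball with center $x$ and radius $r$. By $\Lambda$ we denote a subset of $\mathbb{R}^3$ of finite positive measure $|\Lambda|$.

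The pair potential in this section is $-w$. We fix $\kappa_0\ge0$, $L\ge1$, $M>0$ and require the following.
\begin{itemize}
\item[R1] $0\le\kappa\le\kappa_0$ and $G(x)=e^{-\kappa|x|}/(8\pi|x|)$.
\item[R2] $\rho$ is an even function on $\mathbb{R}^3$ with $0\le\rho\le M\chi_{\{|x|\le L\}}$ and $\int\rho=1$.
\item[R3] $w=\rho/f$, where $f=G*\rho$.
\end{itemize}
Thus $w$ is bounded and non--negative, and $(-2\Delta-w)f=-2\kappa^2f$. The function $f$ is the two--body ground state if $\kappa>0$ and a zero energy resonance if $\kappa=0$.

\begin{theorem}\label{th:1}
There are positive constants $R,\mu_0,C$, depending only on $\kappa_0,L,M$, with the following property. Let $w$ satisfy R1--3, let $N$ be arbitrary, and let $\psi\in\HH_N\cap H^1$ be $R$--sparse. Put $P=\sum_{i<j}(\psi,w(x_i-x_j)\psi)$.

(a) One has $\|\nabla\psi\|^2-P\ge-\kappa^2N\|\psi\|^2$.

(b) If $\kappa=0$ and $\psi$ vanishes outside $\Lambda^N$, then for $0<\mu\le\mu_0$
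\begin{equation}
\|\nabla\psi\|^2-P\ge\bigl(\mu N-C\mu^{5/2}|\Lambda|\bigr)\|\psi\|^2 .
\end{equation}
\end{theorem}

The proof needs some notation and four lemmas. We assume that $R\ge4L$ and $\mu\le 1/(16L^2)$. In this section $c$ and $C$ denote positive constants that depend only on $\kappa_0,L,M$, and in particular not on $N$, $R$ or $\mu$.

To treat both parts together we set
\begin{equation}
\nu=\kappa^2,\quad T=\infty\quad\text{in case (a)},\qquad
\nu=-\mu,\quad T=\frac1{8\mu}\quad\text{in case (b)}.
\end{equation}
Let $h=-\Delta+\nu$. The kernel of $e^{-th}$ is $p_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t-\nu t}$, and we write $p_t^y=p_t(\cdot-y)$. In both cases $T\ge2L^2$, and $e^{-\nu t}\le2$ for $t<2T$. For $T=\infty$ the operator $e^{-Th}$ means its strong limit, which is zero.

Let $a_\sigma(x)$, $\sigma\in\{\uparrow,\downarrow\}$, be the fermion annihilation operators. For real $\varphi\in L^2(\mathbb{R}^3)$ the operator $a_\sigma(\varphi)=\int\varphi(x)a_\sigma(x)dx$ has norm at most $\|\varphi\|$. We introduce the vector--valued functions
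\begin{equation}
\psi_\sigma(x)=a_\sigma(x)\psi,\qquad
\Phi_{\sigma\tau}(x,y)=a_\tau(y)a_\sigma(x)\psi,\qquad
u_{\sigma\tau}(x,y)=\frac{\Phi_{\sigma\tau}(x,y)}{f(x-y)} .
\end{equation}
Explicitly, $\Phi_{\sigma\tau}(x,y)=\sqrt{N(N-1)}\,\psi(x\sigma,y\tau,\cdot)\in\HH_{N-2}$, and $\Phi=0$ if $N\le1$. The norm of a vector--valued function written without arguments and indices includes integration over the arguments and summation over the spin indices. Since $f$ is even,
\begin{equation}\label{anti}
u_{\sigma\tau}(x,y)=-u_{\tau\sigma}(y,x).
\end{equation}
We also need the mean of $u$ over its second argument,
\begin{equation}
\bar u_{\sigma\tau}(x)=\int\rho(x-y)u_{\sigma\tau}(x,y)\,dy,
\end{equation}
and the numbers $U,\delta\ge0$ given by
\begin{gather}
U^2=\sum_{\sigma\tau}\iint\rho(x-y)\|u_{\sigma\tau}(x,y)\|^2dx\,dy,\\
\delta^2=\sum_{\sigma\tau}\iint\rho(x-y)\|u_{\sigma\tau}(x,y)-\bar u_{\sigma\tau}(x)\|^2dx\,dy=U^2-\|\bar u\|^2 .
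\end{gather}
They are finite because $f\ge c$ on the support of $\rho$.

Sparseness enters in the following way. For almost all $x,y$ with $|x-y|\le L$, the vectors $u_{\sigma\tau}(x,y)$ and $\bar u_{\sigma\tau}(x)$ have no particles in $B(x,R)$. Hence they are annihilated by $a_{\tau'}(\varphi)$ if $\varphi$ vanishes outside this ball. If a vector $v$ has no particles in $B(y,R/2)$, then
\begin{equation}\label{far}
\|a_\tau(p_t^y)v\|\le m_t\|v\|,\qquad m_t:=\|p_t\chi_{\{|x|\ge R/2\}}\| .
\end{equation}
Integrating first over $t$ we find
\begin{equation}\label{mt}
\int_0^Tm_t^2\,dt\le C\int_{|x|\ge R/2}|x|^{-4}dx\le\frac CR .
\end{equation}

Put $d\omega=\rho(x-y)\rho(x-y')\,dx\,dy\,dy'$. The \textbf{exchange term} is the real number
\begin{equation}\label{exch}
X_t=\sum_{\sigma\tau\tau'}\int\Bigl(a_{\tau'}(p_t^{y'})u_{\sigma\tau}(x,y),\;a_\tau(p_t^y)u_{\sigma\tau'}(x,y')\Bigr)d\omega .
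\end{equation}
By (\ref{far}) we have $|X_t|\le2m_t^2U^2$, so $X_t$ is integrable on $(0,T)$. Finally, we define $G_T=\int_0^Tp_{2t}\,dt$ and
\begin{gather}
K=\sum_\sigma\bigl(\psi_\sigma,h(1-e^{-2Th})\psi_\sigma\bigr),\qquad
\beta=\bigl(w\Phi,e^{-T(h_x+h_y)}\Phi\bigr),\\
Y=\sum_{\sigma\tau}\int(G-G_T)(y-y')\,\bigl(u_{\sigma\tau}(x,y),u_{\sigma\tau}(x,y')\bigr)d\omega ,
\end{gather}
where $w\Phi$ stands for $w(x-y)\Phi_{\sigma\tau}(x,y)$. In case (a) one has $G_T=G$, and therefore $Y=\beta=0$ and $K=\|\nabla\psi\|^2+\kappa^2N\|\psi\|^2$.

\begin{lemma}\label{lem:1}
With $c_0=e^{-2\kappa_0L}/(16\pi L)$,
\begin{equation}\label{basic}
2(K-P)\ge c_0\delta^2+\int_0^TX_t\,dt+Y-2|\beta| .
\end{equation}
\end{lemma}

\begin{proof}
For $0<t<T$ define two functions with values in $\HH_{N-1}$,
\begin{equation}
\alpha_{t,\sigma}=he^{-th}\psi_\sigma,\qquad
\Theta_{t,\sigma}(x)=\sum_\tau\int\rho(x-y)\,a_\tau^*(p_t^y)\,u_{\sigma\tau}(x,y)\,dy .
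\end{equation}
We compute the three terms in the inequality
\begin{equation}\label{square}
0\le2\int_0^T\bigl\|\alpha_t-\tfrac12\Theta_t\bigr\|^2dt .
\end{equation}
First, $2\int_0^T\|\alpha_t\|^2dt=K$ by the spectral theorem.

Second, the relation $a_\tau(p_t^y)a^*_{\tau'}(p_t^{y'})=\delta_{\tau\tau'}p_{2t}(y-y')-a^*_{\tau'}(p_t^{y'})a_\tau(p_t^y)$ gives
\begin{equation}\label{theta}
\int_0^T\|\Theta_t\|^2dt=\sum_{\sigma\tau}\int G(y-y')\bigl(u_{\sigma\tau}(x,y),u_{\sigma\tau}(x,y')\bigr)d\omega-Y-\int_0^TX_t\,dt .
\end{equation}
Since $\int G(y-y')\rho(x-y')dy'=f(x-y)$, we also have
\begin{equation}\label{pot}
2P=(w\Phi,\Phi)=\sum_{\sigma\tau}\int G(y-y')\|u_{\sigma\tau}(x,y)\|^2d\omega .
\end{equation}
Together with $0\le G_T\le2G$ this shows that the integrals in (\ref{theta}) converge absolutely.

Third, $\rho u=w\Phi$ implies $(\Theta_t,\alpha_t)=(w\Phi,h_xe^{-t(h_x+h_y)}\Phi)$. Both $\Phi$ and $w\Phi$ change sign when $(x,\sigma)$ and $(y,\tau)$ are interchanged. We may therefore replace the factor $h_x$ by $(h_x+h_y)/2$ and obtain
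\begin{equation}
\int_0^T(\Theta_t,\alpha_t)\,dt=\tfrac12\bigl(w\Phi,(1-e^{-T(h_x+h_y)})\Phi\bigr)=P-\tfrac12\beta .
\end{equation}

Thus (\ref{square}) says that $2(K-P)\ge2P-\int_0^T\|\Theta_t\|^2dt-2\,\real\beta$. By (\ref{theta}) and (\ref{pot}) the right--hand side equals
\begin{equation}
\frac12\sum_{\sigma\tau}\int G(y-y')\|u_{\sigma\tau}(x,y)-u_{\sigma\tau}(x,y')\|^2d\omega+\int_0^TX_t\,dt+Y-2\,\real\beta .
\end{equation}
On the support of $\omega$ we have $G(y-y')\ge c_0$. With $G$ replaced by $1$ the first term is the variance $\delta^2$.
\end{proof}

The next lemma says that, up to errors of size $\delta$, the function $\bar u$ is a spin singlet and varies slowly. Let $\epsilon_{\uparrow\downarrow}=-\epsilon_{\downarrow\uparrow}=1$ and $\epsilon_{\sigma\sigma}=0$. Because there are only two spin states, we can write
\begin{equation}\label{split}
\bar u_{\sigma\tau}(x)=\epsilon_{\sigma\tau}\xi(x)+\zeta_{\sigma\tau}(x),\qquad\zeta_{\sigma\tau}=\zeta_{\tau\sigma}.
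\end{equation}
The vector $\xi(x)$ has no particles in $B(x,R)$.

\begin{lemma}\label{lem:2}
$\|\zeta\|\le C\delta$, and $\|\xi(\cdot+z)-\xi\|\le C(1+|z|)\delta$ for all $z\in\mathbb{R}^3$.
\end{lemma}

\begin{proof}
By (\ref{anti}),
\begin{equation}
\zeta_{\sigma\tau}(x)+\zeta_{\sigma\tau}(y)+\epsilon_{\sigma\tau}[\xi(x)-\xi(y)]
=[\bar u_{\sigma\tau}(x)-u_{\sigma\tau}(x,y)]+[\bar u_{\tau\sigma}(y)-u_{\tau\sigma}(y,x)] .
\end{equation}
Take the squared norm, sum over $\sigma,\tau$ and integrate with the weight $\rho(x-y)$. The right--hand side gives at most $4\delta^2$. On the left the symmetric and antisymmetric parts are orthogonal. With $\tilde\rho(k)=\int\rho(x)\cos(k\cdot x)dx$, the Plancherel theorem yields
\begin{equation}
2\sum_{\sigma\tau}\int(1+\tilde\rho(k))\|\hat\zeta_{\sigma\tau}(k)\|^2dk+4\int(1-\tilde\rho(k))\|\hat\xi(k)\|^2dk\le4\delta^2 .
\end{equation}
Since $|e^{ik\cdot z}-1|\le2(1+|z|)\min(1,|k|)$, it is enough to prove
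\begin{equation}\label{rhohat}
1-\tilde\rho(k)\ge c\min(1,|k|^2),\qquad1+\tilde\rho(k)\ge c .
\end{equation}

Let $0<s\le1$ and $k\ne0$. The points of $B(0,L)$ at which $k\cdot x$ is within $s\min(1,|k|)$ of $2\pi\mathbb{Z}$ lie in at most $2+L|k|$ slabs of thickness $2s\min(1,|k|)/|k|$. They form a set of measure at most $Cs$. The points at which $k\cdot x$ is within $s$ of $\pi+2\pi\mathbb{Z}$ form the empty set if $L|k|<2$. Otherwise they lie in at most $2+L|k|$ slabs of thickness $2s/|k|$, and again have measure at most $Cs$. As $\rho\le M$, we can fix $s$ so that each of the two sets carries at most half of the mass of $\rho$. Integration over their complements gives (\ref{rhohat}).
\end{proof}

Now put
\begin{equation}
F_{t,\tau}(y)=a_\tau(p_t^y)\xi(y),\qquad Q^2=\int_0^T\|\rho*F_t\|^2dt .
\end{equation}
It will turn out that $Q^2$ is the main part of $\int_0^TX_t\,dt$. The error terms contain $F_t$ without the convolution, so we need the following bound.

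\begin{lemma}\label{lem:3}
$\displaystyle\Bigl(\int_0^T\|F_t\|^2dt\Bigr)^{1/2}\le2Q+C\delta$.
\end{lemma}

\begin{proof}
Denote the left--hand side by $\mathcal{I}$. It is finite by (\ref{far}) and (\ref{mt}). Set $t_0=L^2$.

Let first $t\le2t_0$. For $n\in\mathbb{Z}^3$ let $p_{t,n}$ be $p_t$ times the characteristic function of the unit cube centered at $n$. The vector $\xi(y+n)$ has no particles in the support of $p_{t,n}^y$. Consequently
\begin{equation}
F_{t,\tau}(y)=\sum_{n\ne0}a_\tau(p_{t,n}^y)\,[\xi(y)-\xi(y+n)] .
\end{equation}
For $|x|\ge1/2$ and $t\le2t_0$ we have $p_t(x)\le Ce^{-c|x|^2}$. By Lemma~\ref{lem:2},
\begin{equation}\label{smallt}
\|F_t\|\le C\delta\sum_{n\ne0}(1+|n|)\|p_{t,n}\|\le C\delta .
\end{equation}

Let now $2t_0<t<T$. The semigroup law gives $F_t=p_{t_0}*F_{t-t_0}+r_t$, where
\begin{equation}
r_{t,\tau}(y)=\int p_{t_0}(z)\,a_\tau(p_{t-t_0}^{y-z})\,[\xi(y)-\xi(y-z)]\,dz .
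\end{equation}
By Lemma~\ref{lem:2}, $\|r_t\|\le C\|p_{t-t_0}\|\delta\le C(t-t_0)^{-3/4}\delta$. The map $v\mapsto p_{t_0}*v-\rho*p_{t_0}*v$ is a Fourier multiplier of norm at most $\sup_kL^2|k|^2e^{-t_0|k|^2}<1/2$. Writing $F_t=\rho*F_t+(F_t-\rho*F_t)$ we get
\begin{equation}\label{larget}
\|F_t\|\le\|\rho*F_t\|+\tfrac12\|F_{t-t_0}\|+C(t-t_0)^{-3/4}\delta .
\end{equation}
The $L^2$ norms of (\ref{smallt}) and (\ref{larget}) with respect to $t$ give $\mathcal{I}\le Q+\mathcal{I}/2+C\delta$.
\end{proof}

\begin{lemma}\label{lem:4}
$\displaystyle\int_0^TX_t\,dt\ge-CR^{-1/2}\delta^2$.
\end{lemma}

\begin{proof}
We work in $L^2(d\omega)$, with three spin indices. Let $Z_{\sigma\tau\tau'}(x,y,y')=a_{\tau'}(p_t^{y'})u_{\sigma\tau}(x,y)$, and let $\mathcal{S}$ be the unitary operator that interchanges $(y,\tau)$ and $(y',\tau')$. Then $X_t=(Z,\mathcal{S}Z)$. Split $Z=Z^0+Z^1$, where
\begin{equation}
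Z^0_{\sigma\tau\tau'}=\epsilon_{\sigma\tau}F_{t,\tau'}(y'),\qquad
Z^1_{\sigma\tau\tau'}=a_{\tau'}(p_t^{y'})\bigl[u_{\sigma\tau}(x,y)-\epsilon_{\sigma\tau}\xi(y')\bigr].
\end{equation}
The vector in square brackets has no particles in $B(y',R/2)$, and it equals
\begin{equation}
[u_{\sigma\tau}(x,y)-\bar u_{\sigma\tau}(x)]+\zeta_{\sigma\tau}(x)+\epsilon_{\sigma\tau}[\xi(x)-\xi(y')] .
\end{equation}
Hence $\|Z^1\|\le Cm_t\delta$ by (\ref{far}) and Lemma~\ref{lem:2}. Further, $\|Z^0\|=\sqrt2\,\|F_t\|$. The identity $\sum_\sigma\epsilon_{\sigma\tau}\epsilon_{\sigma\tau'}=\delta_{\tau\tau'}$ gives
\begin{equation}\label{positive}
(Z^0,\mathcal{S}Z^0)=\sum_\tau\int\bigl(F_{t,\tau}(y'),F_{t,\tau}(y)\bigr)d\omega=\|\rho*F_t\|^2 .
\end{equation}
Therefore $X_t\ge\|\rho*F_t\|^2-Cm_t\delta\|F_t\|-Cm_t^2\delta^2$. We integrate over $t$ and use the Cauchy--Schwarz inequality, (\ref{mt}) and Lemma~\ref{lem:3}. Since $R\ge1$, the result is
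\begin{equation}
\int_0^TX_t\,dt\ge Q^2-CR^{-1/2}\delta(Q+\delta) .
\end{equation}
Minimizing over $Q$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
By Lemmas~\ref{lem:1} and \ref{lem:4} we can fix $R\ge4L$, depending only on $\kappa_0,L,M$, so that
\begin{equation}\label{fixed}
2(K-P)\ge\tfrac12c_0\delta^2+Y-2|\beta| .
\end{equation}
In case (a) we have $Y=\beta=0$, and the assertion follows.

In case (b),
\begin{equation}
(G-G_T)(x)=\int_T^\infty\frac{e^{-|x|^2/8t}}{(8\pi t)^{3/2}}dt-\int_0^T\bigl(e^{t/4T}-1\bigr)\frac{e^{-|x|^2/8t}}{(8\pi t)^{3/2}}dt .
\end{equation}
Let $|x|\le2L$ and $\gamma=(8\pi)^{-3/2}T^{-1/2}$. As $T\ge2L^2$, the first integral lies between $2e^{-1/4}\gamma$ and $2\gamma$. The second lies between $0$ and $2\gamma/3$, because $e^{t/4T}-1\le t/(3T)$. So $\gamma/2\le G-G_T\le2\gamma$ for such $x$. Substituting $u=\bar u+(u-\bar u)$ into $Y$ we obtain
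\begin{equation}\label{Y}
Y\ge\tfrac12\gamma\|\bar u\|^2-2\gamma(2\delta\|\bar u\|+\delta^2)\ge c\mu^{1/2}U^2-C\mu^{1/2}\delta^2 .
\end{equation}

Since all particles are in $\Lambda$,
\begin{equation}\label{pauli}
\sum_\sigma\|e^{-Th}\psi_\sigma\|^2=\sum_\sigma\int\|a_\sigma(\chi_\Lambda p_T^x)\psi\|^2dx
\le2\|p_T\|^2|\Lambda|\,\|\psi\|^2\le C\mu^{3/2}|\Lambda|\,\|\psi\|^2 .
\end{equation}
We have $(e^{-T(h_x+h_y)}\Phi_{\sigma\tau})(x,y)=a_\tau(p_T^y)(e^{-Th}\psi_\sigma)(x)$ and $w\Phi=\rho u$. Thus (\ref{pauli}) and $\|p_T\|\le C\mu^{3/4}$ give $|\beta|\le CU\mu^{3/2}|\Lambda|^{1/2}\|\psi\|$.

Choose $\mu_0\le1/(16L^2)$ so small that $\frac12c_0\delta^2$ dominates the last term in (\ref{Y}). Minimizing over $U$ in (\ref{fixed}) then gives
\begin{equation}
K-P\ge-C\mu^{5/2}|\Lambda|\,\|\psi\|^2 .
\end{equation}
Finally, $h(1-e^{-2Th})\le-\Delta-\mu+\mu e^{-2Th}$. By (\ref{pauli}), $K\le\|\nabla\psi\|^2-(\mu N-C\mu^{5/2}|\Lambda|)\|\psi\|^2$, and (b) follows.
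\end{proof}

\begin{remark}
The number of spin states matters only through (\ref{split}) and (\ref{positive}). With three states the antisymmetric part of $\bar u$ has three components, and the main part of the exchange term has no definite sign. This agrees with the presence of the Efimov effect in that case.
\end{remark}

\section{The Case of General Pair Potentials}\label{sec:3}

We return to (\ref{ham}) and take the range of the potential as the unit of length. The only requirement is
\begin{itemize}
\item[R4] $V$ is real, even and measurable, and $|V|\le A\chi_{\{|x|\le1\}}$.
\end{itemize}
Nothing is assumed about bound states or resonances of pairs. We write $E_2=-2\kappa^2$, so that $0\le\kappa\le\kappa_0:=\sqrt{A/2}$. From now on $c$ and $C$ depend only on $A$.

\begin{theorem}\label{th:2}
For every $A>0$ there are $R,c>0$ such that the following holds for all $V$ satisfying R4 and all $N$.

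(a) $H_N+(2A+1)\WW_R\ge NE_2/2$.

(b) If $E_2=0$ and $\psi\in\HH_N\cap H^1$ vanishes outside $\Lambda^N$, then
\begin{equation}\label{fermi}
\bigl(\psi,[H_N+(2A+1)\WW_R]\psi\bigr)\ge cN\min\bigl\{1,(N/|\Lambda|)^{2/3}\bigr\}\|\psi\|^2 .
\end{equation}
\end{theorem}

To express this in terms of ordinary forces, let $R$ be as in Theorem~\ref{th:2} and put $g=2A+2$. We add to $H_N$ a repulsion $W_N$ of one of two kinds.
\begin{itemize}
\item[R5] $W_N=\sum_{i<j<k}W(x_i,x_j,x_k)$. Here $W\ge0$ is bounded, symmetric and translation invariant. It vanishes if the diameter of the triple is large, and $W\ge3g$ if the diameter is less than $2R$.
\item[R6] $W_N=\sum_{i<j}W(x_i-x_j)\Pi_{ij}$, where $\Pi_{ij}$ projects onto the spin triplet states of the pair. Here $W\ge0$ is bounded, even and compactly supported, and $W(x)\ge32g$ for $|x|<4R$.
\end{itemize}

\begin{corollary}\label{cor:1}
Let $V$ satisfy R4 and let $W_N$ satisfy R5 or R6. Then
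\begin{equation}
\inf\sigma(H_N+W_N)\ge NE_2/2
\end{equation}
for all $N$, with equality if $N$ is even or $E_2=0$. For $N\ge3$ the number $NE_2/2$ is not an eigenvalue of $H_N+W_N$ with the center of mass removed. If $E_2=0$, the lower bound (\ref{fermi}) holds for $H_N+W_N$.
\end{corollary}

Both proofs are given at the end of the section. We begin by comparing $V$ with an attractive potential of longer range and the same two--body energy. For a bounded real function $v$ and $\varphi\in H^1(\mathbb{R}^6)$ let
\begin{equation}
q_v(\varphi)=\iint\Bigl(|\nabla_x\varphi|^2+|\nabla_y\varphi|^2+[v(x-y)+2\kappa^2]|\varphi|^2\Bigr)dx\,dy .
\end{equation}

\begin{lemma}\label{lem:5}
There are $L\ge2$, $M>0$ and $\theta_0>0$, depending only on $A$, with the following property. For each $V$ satisfying R4 there exist $w$ satisfying R1--3 and an even function $\theta\in C^1(\mathbb{R}^3)$ such that $\theta_0\le\theta\le1$, $\theta(x)=1$ for $|x|\ge L$, and
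\begin{equation}\label{compare}
q_V(\varphi)\ge q_{-w}\bigl(\theta(x-y)\varphi\bigr)\qquad\text{for all }\varphi\in H^1(\mathbb{R}^6).
\end{equation}
\end{lemma}

\begin{proof}
Write $\chi=\chi_{\{|x|\le1\}}$. We first find $V'\le V$ with $|V'|\le C\chi$ and a positive even continuous function $\phi$ such that
\begin{equation}\label{integral}
\phi=-G*(V'\phi),\qquad\phi(0)=1 .
\end{equation}
We use Harnack's inequality \cite{gilbarg}: on a given ball the ratio of any two values of a positive solution of $\Delta\phi=v\phi$ in $\mathbb{R}^3$ is bounded in terms of the radius and $\|v\|_\infty$.

If $\kappa>0$, take $V'=V$ and let $\phi$ be the ground state of $-2\Delta+V$. If $\kappa=0$, take $V'=V-\lambda\chi$, where $\lambda$ is the largest number for which $-2\Delta+V'\ge0$. Testing with the lowest Dirichlet eigenfunction of the unit ball shows that $0\le\lambda\le A+2\pi^2$. The operator $-2\Delta+V'-\chi/n$ has a positive even ground state $\phi_n$ with energy in $[-1/n,0)$. Normalize it by $\phi_n(0)=1$. By Harnack's inequality the $\phi_n$ are bounded above and away from zero on each ball, uniformly in $n$. Their integral equations, analogous to (\ref{integral}), bound $\nabla\phi_n$ uniformly. A subsequence converges locally uniformly to the required $\phi$.

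In both cases $(-2\Delta+V'+2\kappa^2)\phi=0$. Harnack's inequality gives $b\le\phi\le C$ on $B(0,2)$, with $b>0$ depending only on $A$. By (\ref{integral}), $\phi\in C^1$, $|\nabla\phi|\le C$ and $\phi(x)\le C/(1+|x|)$. Choose $L\ge2$ so that $\phi\le b/2$ for $|x|\ge L$.

Fix a smooth, concave, non--decreasing function $\Gamma$ on $[0,\infty)$ that equals $s$ for $s\le b/2$ and is constant for $s\ge b$. Set
\begin{equation}
\tilde\phi=\Gamma(\phi),\qquad\theta=\tilde\phi/\phi .
\end{equation}
Then $\theta$ has the stated properties. The function $\tilde\phi$ is constant on $B(0,2)$, and $\Delta\phi=\kappa^2\phi$ for $|x|>1$. Hence $\tilde\phi$ is smooth and
\begin{equation}
\rho_0:=2(-\Delta+\kappa^2)\tilde\phi=-2\Gamma''(\phi)|\nabla\phi|^2+2\kappa^2\bigl[\Gamma(\phi)-\phi\Gamma'(\phi)\bigr].
\end{equation}
By concavity, $0\le\rho_0\le C\chi_{\{|x|\le L\}}$. As $\tilde\phi$ vanishes at infinity, the maximum principle gives $\tilde\phi=G*\rho_0$. For every $r>0$,
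\begin{equation}
\frac b2\le\tilde\phi(0)\le Cr^2+\frac1{8\pi r}\int\rho_0 ,
\end{equation}
and so $\int\rho_0\ge c$. Thus $\rho=\rho_0/\int\rho_0$ and $w=\rho_0/\tilde\phi$ satisfy R1--3, with $M$ depending only on $A$.

Let $\varphi\in C_0^\infty(\mathbb{R}^6)$, and regard $\phi$, $\tilde\phi$ and $\theta$ as functions of $x-y$. The ground state representation gives
\begin{equation}
q_V(\varphi)\ge q_{V'}(\varphi)=\iint\phi^2|\nabla(\varphi/\phi)|^2\ge\iint\tilde\phi^2|\nabla(\varphi/\phi)|^2=q_{-w}(\theta\varphi).
\end{equation}
Both sides of (\ref{compare}) are continuous in $H^1$, which completes the proof.
\end{proof}

Multiplication by $\theta$ does not preserve the norm, so (\ref{compare}) cannot be inserted directly into the $N$--body energy. We assign the missing part of the norm to states from which the pair has been removed. This is possible because Theorem~\ref{th:1} holds for all particle numbers.

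Let $R_1\ge4L$ and $\mu_0\le1/16$ be the constants of Theorem~\ref{th:1} for the values of $\kappa_0,L,M$ just obtained.

\begin{lemma}\label{lem:6}
Let $V$ satisfy R4 and let $\psi\in\HH_N\cap H^1$ be $R_1$--sparse. Then $(\psi,[H_N+\kappa^2N]\psi)\ge0$. If $\kappa=0$ and $\psi$ vanishes outside $\Lambda^N$, then for $0<\mu\le\mu_0$
\begin{equation}\label{sparseb}
(\psi,H_N\psi)\ge\bigl(\theta_0^2\mu N-C\mu^{5/2}|\Lambda|\bigr)\|\psi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
A subscript $ij$ means evaluation at $x_i-x_j$. Put $\eta=\sqrt{1-\theta^2}$. Let $S$ run over all sets of mutually disjoint pairs of indices, including the empty set, and let $I(S)$ be the set of indices not occurring in $S$. Define
\begin{gather}
\psi_S=\psi\prod_{\{i,j\}\in S}\eta_{ij}\prod_{\{i,j\}\subset I(S)}\theta_{ij},\\
e_S=\sum_{i\in I(S)}\bigl(|\nabla_i\psi_S|^2+\kappa^2|\psi_S|^2\bigr)-\sum_{\{i,j\}\subset I(S)}w_{ij}|\psi_S|^2 .
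\end{gather}
No factor $\eta$ is differentiated here. Fix the positions and spins of the particles occurring in $S$. For almost every choice, $\psi_S$ is an antisymmetric $R_1$--sparse $H^1$ function of the remaining particles. Theorem~\ref{th:1}(a) gives $\int e_S\ge0$, where integrals include the sum over spins.

Let $e=|\nabla\psi|^2+(\kappa^2N+\sum_{i<j}V_{ij})|\psi|^2$. Let $d_{ij}$ be the integrand of $q_V(\psi)-q_{-w}(\theta_{ij}\psi)$, taken in the variables $x_i,x_j$. Then $\int d_{ij}\ge0$ by Lemma~\ref{lem:5}, and $d_{ij}=0$ if $|x_i-x_j|>L$. We claim that almost everywhere
\begin{equation}\label{density}
e=\sum_Se_S+\sum_{i<j}d_{ij}.
\end{equation}

All terms vanish on the open set where $\WW_{R_1}>0$. Consider a configuration outside this set in which no distance equals $L$. The pairs with $|x_i-x_j|<L$ are then mutually disjoint. Call their set $S_0$. Only the sets $S\subset S_0$ contribute, and near the given configuration
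\begin{equation}\label{local}
\psi_S=\psi\prod_{\{i,j\}\in S}\eta_{ij}\prod_{\{i,j\}\in S_0\setminus S}\theta_{ij}.
\end{equation}
Now sum over $S$, using $\theta^2+\eta^2=1$. A particle $i$ that does not occur in $S_0$ contributes $|\nabla_i\psi|^2+\kappa^2|\psi|^2$ to $\sum_Se_S$. A pair $\{i,j\}\in S_0$ contributes the integrand of $q_{-w}(\theta_{ij}\psi)$, because the other factors in (\ref{local}) do not depend on $x_i,x_j$. This proves (\ref{density}) and the first assertion.

From (\ref{local}) we also get $\sum_S|\psi_S|^2=|\psi|^2$ and
\begin{equation}
\sum_S|I(S)|\,|\psi_S|^2=\Bigl(N-2\sum_{\{i,j\}\in S_0}\eta_{ij}^2\Bigr)|\psi|^2\ge\theta_0^2N|\psi|^2 .
\end{equation}
Applying Theorem~\ref{th:1}(b) to each $\int e_S$ in (\ref{density}) yields (\ref{sparseb}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Take $R=2R_1$. For $N\le2$ every function is sparse and Lemma~\ref{lem:6} applies directly, so let $N\ge3$.

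Let $D_i$ be the distance from $x_i$ to its second nearest neighbor. It is a Lipschitz function on $\mathbb{R}^{3N}$ with $|\nabla D_i|^2\le2$, and $D_i<R$ is equivalent to $n_i\ge2$. Let $\vartheta$ be the continuous function that equals $0$ on $[0,R_1]$, equals $\pi/2$ on $[R,\infty)$ and is linear in between. For $I\subset\{1,\dots,N\}$ set
\begin{equation}
J_I=\prod_{i\in I}\sin\vartheta(D_i)\prod_{i\notin I}\cos\vartheta(D_i).
\end{equation}
Then $\sum_IJ_I^2=1$ and, almost everywhere,
\begin{equation}
\sum_I|\nabla J_I|^2=\sum_{i=1}^N|\nabla\vartheta(D_i)|^2\le\frac{\pi^2}{2R_1^2}\,\#\{i:n_i\ge2\}\le\tfrac12\WW_R .
\end{equation}

Where $J_I\ne0$, each $i\notin I$ has $n_i\ge2$ and hence $n_i\le2(n_i-1)$. There we have $|I|\ge N-\WW_R$, and the interactions that involve a particle outside $I$ sum to at least $-A\sum_{i\notin I}n_i\ge-2A\WW_R$. Let $H_I$ be the Hamiltonian (\ref{ham}) of the particles in $I$. We apply the IMS formula and drop the kinetic energy of the other particles:
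\begin{equation}\label{ims}
\bigl(\psi,[H_N+(2A+\tfrac12)\WW_R]\psi\bigr)\ge\sum_I(J_I\psi,H_IJ_I\psi).
\end{equation}

The function $J_I$ is symmetric in the particles of $I$ and vanishes if $D_i\le R_1$ for some $i\in I$. So, with the other particles fixed, $J_I\psi$ is antisymmetric and $R_1$--sparse. By Lemma~\ref{lem:6} the right--hand side of (\ref{ims}) is at least $-\kappa^2N\|\psi\|^2$. This is (a).

Under the assumptions of (b) we use (\ref{sparseb}) instead, together with $|I|\ge N-\WW_R$ and $\theta_0^2\mu\le1/2$. We obtain
\begin{equation}
\bigl(\psi,[H_N+(2A+1)\WW_R]\psi\bigr)\ge\bigl(\theta_0^2\mu N-C\mu^{5/2}|\Lambda|\bigr)\|\psi\|^2 .
\end{equation}
Taking $\mu$ to be a small constant times $\min\{1,(N/|\Lambda|)^{2/3}\}$ gives (\ref{fermi}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
We first show that $W_N\ge g\WW_R$. Since $(n-1)_+\le n(n-1)/2$ for integers $n\ge0$, the function $\WW_R$ is at most three times the number of triples of diameter less than $2R$. This settles the case R5.

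For R6, let $\ell(z)$ be the number of particles in $B(z,2R)$. If $|z-x_i|<R$, then $\ell(z)\ge n_i+1$. Averaging over such $z$ and summing over $i$ gives
\begin{equation}
\WW_R\le|B(0,R)|^{-1}\int\ell(z)\,(\ell(z)-2)_+\,dz .
\end{equation}
Among $\ell$ particles there are at least $\ell(\ell-2)/4$ pairs with equal spin projections. A given pair lies in $B(z,2R)$ for a set of $z$ of measure at most $8|B(0,R)|$, and only if its distance is less than $4R$. Therefore
\begin{equation}
\WW_R\le32\sum_{i<j}\chi_{\{|x_i-x_j|<4R\}}\chi_{\{\sigma_i=\sigma_j\}} .
\end{equation}
Since $\chi_{\{\sigma_i=\sigma_j\}}\le\Pi_{ij}$, we again have $W_N\ge g\WW_R$.

The lower bounds now follow from Theorem~\ref{th:2}. If $E_2=0$, the matching upper bound comes from widely separated particles with small kinetic energies. If $E_2<0$ and $N$ is even, take the antisymmetrized product of $N/2$ widely separated, compactly supported spin singlet states with energies close to $E_2$. The operator $W_N$ vanishes on both kinds of trial function.

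Finally, remove the center of mass. All the operator inequalities above remain valid, since the potentials are translation invariant. Suppose that $N\ge3$ and $(H_N+W_N)\psi=\frac12NE_2\psi$. Then
\begin{equation}
0\ge\bigl(\psi,[H_N+(2A+1)\WW_R-\tfrac12NE_2]\psi\bigr)+(\psi,\WW_R\psi).
\end{equation}
Both operators on the right are non--negative, so both annihilate $\psi$. Hence each spin component of $\psi$ solves the scalar equation $H_N\psi=\frac12NE_2\psi$ and vanishes on the non--empty open set where $\WW_R>0$. A solution of a Schr\"odinger equation with a bounded potential that vanishes on an open set vanishes identically \cite{reed}. Thus $\psi=0$.
\end{proof}

\begin{remark}
We have not tried to make $R$ small, and the theorem does not decide whether a given nuclear force is repulsive enough. Two further questions are left open. For odd $N$ and $E_2<0$ we only locate the energy between $NE_2/2$ and $(N-1)E_2/2$. We also do not know whether some spin--independent pair potential with a zero energy resonance gives $H_N\ge0$ for all $N$ with no added force.
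\end{remark}

\end{document}
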